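# ON THE BEST CONSTANT IN BENTKUS'S INEQUALITIES

Claude

*Autonomous unpublished manuscript*

Bentkus [*Ann. Probab.* **32** (2004) 1650–1673] showed that the tail of a martingale with differences bounded from above and bounded conditional variances is at most $e^2/2=3.69\ldots$ times a binomial tail, and at most $e^2/2$ times a Poisson tail. He suggested that the best constant is 2. We find the best constant in the Poisson inequality. It is a number $c_*\approx2.58$ determined by an ordinary differential equation. In the binomial inequality, we show that $e^2/2$ is not optimal, that no constant below $c_*$ is admissible, and that $c_*+o(1)$ is admissible as the binomial tail becomes flat on the scale of its lattice. This is the only regime in which earlier bounds approach $e^2/2$. The exact uniform constant in the binomial inequality is left open. All results hold for the maximum of the martingale and need only a bound on the sum of the conditional variances.

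## 1. Introduction and results

We begin with a special case. Let $Y_1,\dots,Y_n$ be independent centered random variables with $Y_k\le1$ and total variance $\lambda$, and let $\eta$ be Poisson with mean $\lambda$. If $\lambda+x$ is an integer, then

$$\mathbb P\{Y_1+\dots+Y_n\ge x\}\le2.62\,\mathbb P\{\eta\ge\lambda+x\}.\tag{1.1}$$

The constant cannot be lowered to 2.54. Indeed, let the $Y_k$ take the values $0.6/\sqrt n$ and $-\sqrt n/0.6$, so that $\lambda=n$, and put $x=0.6\sqrt n$. All the $Y_k$ are positive with probability at least $e^{-0.36}$, while the Poisson tail tends to $\bar\Phi(0.6)$, and

$$e^{-0.36}/\bar\Phi(0.6)=2.5439\ldots.\tag{1.2}$$

Here $\bar\Phi$ is the standard normal tail, and $\varphi$ will denote the standard normal density.

We first state the results, then compare them with earlier work, and then describe the method.

Let $M_n=X_1+\dots+X_n$ be a martingale with $M_0=0$. Write

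$$M_n^*=\max_{0\le k\le n}M_k,\qquad s_k^2=\mathbf E(X_k^2\mid\mathcal F_{k-1}),\qquad\langle M\rangle_k=s_1^2+\dots+s_k^2.$$

We assume that, for nonrandom $b,v>0$,

$$\mathbb P\{X_k\le b\}=1\quad(k=1,\dots,n),\qquad\mathbb P\{\langle M\rangle_n\le v\}=1.\tag{1.3}$$

Let $S_n$ be a sum of $n$ independent centered two-valued random variables, each with variance $v/n$ and larger value $b$. Let $\eta$ be Poisson with mean $\lambda=v/b^2$. The symbol $\mathbb P^\circ$ denotes the least log-concave majorant of a tail. For $S_n$ and $\eta$ it is the log-linear interpolation between the jump points.

Theorem 1.1 of Bentkus (2004) assumes $X_k\le b$ and $s_k^2\le\sigma_k^2$, with nonrandom $\sigma_k^2$ of sum $v$. It states that

$$\mathbb P\{M_n\ge x\}\le\frac{e^2}2\,\mathbb P^\circ\{S_n\ge x\},\qquad\mathbb P\{M_n\ge x\}\le\frac{e^2}2\,\mathbb P^\circ\Big\{\eta\ge\lambda+\frac xb\Big\}.\tag{1.4}$$

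To define the new constant, let $r$ be the unique solution on $(0,1)$ of

$$zr'=r-1+z^2+\frac{z^2(1-z^2)}{(z^2-r)(1+r)},\qquad0<r(z)<z^2,\qquad r(1-)=1\tag{1.5}$$

(see Lemma 4.1). Put

$$J(z)=\int_0^z\frac{2r(t)(1-t^2)}{t(1+r(t))}\,dt,\qquad c_*=\sqrt{8\pi/e}\;e^{-J(1)}.$$

We prove that $2.543<c_*<2.62$. Numerical integration, which the proofs do not use, gives $c_*\approx2.58$.

**Theorem 1.1.** *Assume (1.3). Then, for all $x\in\mathbb R$,*

$$\mathbb P\{M_n^*\ge x\}\le c_*\,\mathbb P^\circ\Big\{\eta\ge\lambda+\frac xb\Big\}.\tag{1.6}$$

*The constant $c_*$ is the best possible, even for $M_n$ in place of $M_n^*$ and under the conditions $s_k^2\le v/n$.*

The values of $S_n$ lie on a lattice of span $h=b+v/(nb)$. For $-v/b<x\le nb$, let $y$ be the smallest value of $S_n$ with $y\ge x$, and put

$$\tau=\log\frac{\mathbb P\{S_n\ge y-h\}}{\mathbb P\{S_n\ge y\}}.\tag{1.7}$$

For other $x$ the binomial inequality is trivial.

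**Theorem 1.2.** *There is a universal function $c(\tau)$ such that (1.3) implies*

$$\mathbb P\{M_n^*\ge x\}\le c(\tau)\,\mathbb P^\circ\{S_n\ge x\},\tag{1.8}$$

*and*

$$\lim_{\tau\to0}c(\tau)=c_*,\qquad c(\tau)\le c_*\ \text{ for }\tau\ge0.82,\qquad\sup_{\tau>0}c(\tau)<e^2/2.$$

*The limit $c_*$ cannot be lowered, even under the conditions $s_k^2\le v/n$.*

Both theorems rest on a third. Define

$$w(z)=\begin{cases}2z\,e^{-z^2-J(z)},&0\le z\le1,\\ c_*\varphi(z),&z\ge1,\end{cases}\qquad u(z)=\int_z^\infty w(t)\,dt.$$

Then $u(0)=1$ and $u\le c_*\bar\Phi$, with equality on $[1,\infty)$.

**Theorem 1.3.** *Assume (1.3). Then, for $x\ge0$,*

$$\mathbb P\{M_n^*\ge x\}\le u\Big(\frac{2x}{\sqrt v+\sqrt{v+bx}}\Big).\tag{1.9}$$

*For fixed $v$ and $x$, the supremum of the left side over all $n$ and all such martingales tends to $u(x/\sqrt v)$ as $b\to0$.*

Let us discuss the constants. Bentkus suggested that the best constants $c_n$ in the first inequality of (1.4) increase to 2. Theorem 1.2 gives $\liminf c_n\ge c_*$. We expect that (1.8) holds with $c(\tau)\equiv c_*$, but we have not proved this for $0<\tau<0.82$. Our proof that $\sup c(\tau)<e^2/2$ gives no explicit value.

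The inequalities (1.4) restore a factor missing from the bounds of Hoeffding (1963). They follow from a comparison of the moments $\mathbf E(M_n-t)_+^2$. Pinelis (1998) showed that $e^2/2$ is the best constant that such a comparison yields for general log-concave tails. Bentkus, Kalosha and van Zuijlen (2006) studied the optimized moment bound. Pinelis (2006) improved (1.4) by a shift of half a lattice step, keeping the factor $e^2/2$. These refinements gain when $\tau$ is not small, but their ratio to the normal tail still approaches $e^2/2$ in the far normal range. Pinelis (2014) obtained further bounds using third moments. For recent use of the moment method and its constants, see Martinez-Taboada, Chugg and Ramdas (2026). Exponential bounds under the condition $\langle M\rangle_n\le v$ are due to Freedman (1975) and Fan, Grama and Liu (2012).

*On methods.* We construct functions of the remaining variance and of the distance to the level which become supermartingales along $M$. Inductive arguments of this kind gave sharp bounds for symmetrically bounded differences in Bentkus (2001), Dzindzalieta (2013) and Bentkus and Dzindzalieta (2015).

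In our problem, the extremal martingale diffuses while the level is more than one remaining standard deviation away. Closer to the level, it drifts upward and pays for the drift by rare downward jumps. Drift-and-jump processes are extremal in other problems too; see Dubins and Gilat (1978) and Hajek (2014). Equation (1.5) describes the best jump. Theorem 1.1 is obtained by joining (1.9) to a second supermartingale with the Poisson rate of decay. For large $\tau$ we use the moment comparison of Bentkus.

## 2. Some supplements and extensions

The sum $\langle M\rangle_k$ is predictable, so the martingale can be stopped before it exceeds $v$. Hence, assuming only $X_k\le b$, the bounds (1.6) and (1.9) also hold for

$$\mathbb P\{M_k\ge x\text{ and }\langle M\rangle_k\le v\text{ for some }k\ge0\}.$$

The next statement is a form of the lattice gain found by Pinelis (2006), with the constants we need. In the Poisson case, define $\tau$ by (1.7) with $b(\eta-\lambda)$ in place of $S_n$ and $h=b$.

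**Proposition 2.1.** *In (1.6) and (1.8), the constant may be replaced by*

$$K(\tau)=\min\Big\{\frac{e^2}2\,\frac{1-e^{-\tau}}\tau\Big(1+\frac{\tau^3}{100}\Big),\ 1+\frac{e^2}{2\tau}\Big\}.$$

The first expression decreases on $(0,2.4]$, starting from $e^2/2$, and is below 2.54 at $\tau=0.82$. The second is below 2.54 for $\tau\ge2.4$. Thus

$$K(\tau)<c_*\quad(\tau\ge0.82),\qquad\sup_{\tau\ge\tau_0}K(\tau)<e^2/2\quad(\tau_0>0).\tag{2.1}$$

**Proposition 2.2.** *For each $x>0$ there are martingales $M_n$, $n=1,2,\dots$, with $X_k\le n^{-1/2}$ and $s_k^2\le1/n$, such that $\liminf\mathbb P\{M_n\ge x\}\ge u(x)$.*

For $b=n^{-1/2}$, $v=1$ and $x=1$, both comparison tails tend to $\bar\Phi(1)$, and $\tau\to0$. Since $u(1)=c_*\bar\Phi(1)$, Proposition 2.2 gives the optimality assertions of Theorems 1.1 and 1.2. By scaling, it also gives that of Theorem 1.3.

## 3. Proofs

Except in the proof of Proposition 2.2, we rescale so that $b=1$. Put $V_k=v-\langle M\rangle_k$. The letter $X$ denotes a random variable with

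$$X\le1,\qquad\mathbf EX=0,\qquad\mathbf EX^2=s.$$

Square brackets denote divided differences, and a dot denotes the derivative in the variance variable. Write

$$\zeta(v,x)=2(\sqrt{v+x}-\sqrt v),\qquad W(v,x)=u(\zeta(v,x_+)),$$

$$g(v,t)=\frac{\exp\{-t\log(t/v)+t-v\}}{\sqrt{2\pi v}},\qquad F(v,y)=\int_{v+y}^\infty g(v,t)\,dt.$$

We use the hazard rate $\Lambda=\varphi/\bar\Phi$ and the function $\mu(z)=z/\Lambda(z)$. Recall that $0<\Lambda'<1$, that $\Lambda(0)=\sqrt{2/\pi}<0.8$, and that $\mu$ increases on $[0,\infty)$.

Let $S_{N,v}$ be $S_N$ with total variance $v$. Put $S_{0,v}=0$, and let $S_{\infty,v}$ be a centered Poisson variable of variance $v$. For $\theta>0$, set

$$H_{N,v}(y)=\mathbf E\big(1+\theta(S_{N,v}-y)/2\big)_+^2.$$

Lemmas 4.4 and 4.5 of Bentkus (2004), with a passage to the limit when $N=\infty$, show that $H_{N,v}$ is nondecreasing in $v$ and that

$$\mathbf EH_{N-1,v-s}(y-X)\le H_{N,v}(y),\qquad s\le v.\tag{3.1}$$

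Thus $H_{N-k,V_k}(x-M_k)$ is a supermartingale. Since $H_{N,v}(y)\ge1$ for $y\le0$, we get

$$\mathbb P\{M_n^*\ge x\}\le H_{N,v}(x),\qquad n\le N\le\infty.\tag{3.2}$$

Let $B(t)=\mathbb P\{S_{N,v}\ge t\}$, with $N=n$ in the binomial case and $N=\infty$ in the Poisson case. Let $B^\circ$ be its log-concave majorant. Then

$$B(t)\le B^\circ(t)\le B^\circ(x)e^{-\tau(t-x)/h},\qquad t\in\mathbb R.\tag{3.3}$$

*Proof of Theorem 1.3.* By Lemma 4.3, $W(V_k,x-M_k)$ is a nonnegative supermartingale. It equals 1 when $M_k\ge x$. Optional stopping gives (1.9). □

*Proof of Proposition 2.1.* Take $\theta=\tau/h$ and $\psi(t)=e^{-t}(1+t/2)_+^2$. Summation by parts and (3.3) give

$$H_{N,v}(x)\le B^\circ(x)(1-e^{-\tau})\sum_{i\in\mathbb Z}\psi(t_0+i\tau)$$

for some $t_0$. The function $\psi$ is unimodal, with maximum 1 and integral $e^2/2$. So the sum is at most $1+e^2/(2\tau)$. The Fourier transform of $\psi$ has modulus $(e^2/2)(1+\omega^2)^{-3/2}$. By Poisson summation, the sum is also at most

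$$\frac{e^2}{2\tau}\Big(1+2\sum_{l\ge1}\Big(\frac\tau{2\pi l}\Big)^3\Big)\le\frac{e^2}{2\tau}\Big(1+\frac{\tau^3}{100}\Big).$$

Now apply (3.2). □

*Proof of Theorem 1.1.* It suffices to treat $x\ge0$. By (2.1), we may assume $\tau\le0.82$. Put $k=v+x$, and let $j$ be the integer with $j<k\le j+1$. Comparing consecutive Poisson probabilities gives

$$e^\tau\ge(j+1)/v\ge k/v.\tag{3.4}$$

*Case 1: $x\ge\sqrt{v+0.15}+1.06$.* Stop at the first time $i$ at which this inequality fails for the pair $(V_i,x-M_i)$. Up to that time, the level $x$ is not reached, and

$$c_*F(V_i+0.15,\ x-M_i+0.14)$$

is a supermartingale by Lemma 4.4. Upward steps are at most 1, so Lemma 4.5(ii) applies at the stopping time. It shows that this supermartingale then dominates $W(V_i,x-M_i)$. By Theorem 1.3, applied conditionally,

$$\mathbb P\{M_n^*\ge x\}\le c_*F(v+0.15,\ x+0.14).$$

By Lemma 4.6, it remains to check that

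$$\frac1{12m\tau}+\frac\tau{24}+0.15\,\frac{e^\tau-1-\tau}\tau\le0.14,\qquad m=\lfloor k+0.79\rfloor.\tag{3.5}$$

From (3.4) we have $x\le1.28v$. This forces $v>1.9$ and $m\ge5$. Also $x^2\ge k+1$ and $\tau\ge x/k$, so $\tau^{-2}\le k^2/(k+1)\le m$.

For $\tau\le0.6$, the bound $1/m\le\tau^2$ makes the left side of (3.5) at most 0.131. For $0.6\le\tau\le0.82$, replace $m$ by 5. The left side is then convex in $\tau$, with endpoint values below 0.109 and 0.137.

*Case 2: $0\le x<\sqrt{v+0.15}+1.06$.* By Theorem 1.3, it suffices to prove that

$$B^\circ(x)\ge1/c_*\qquad\text{or}\qquad B^\circ(x)\ge\bar\Phi(\zeta(v,x)).\tag{3.6}$$

Note that $1/c_*<0.3933$. Put $a=k+0.035$.

Suppose first that $a<3/2$. If $j=0$, then $B^\circ(x)\ge e^{-0.82}>0.44$. If $j=1$, then $v\ge0.88$ by (3.4), and $B^\circ(x)\ge(1-e^{-0.88})e^{-0.82\cdot0.465}>0.399$.

Now let $a\ge3/2$, and put $m=\lfloor a+1/2\rfloor\ge2$. Since $\tau/24<0.035$, Lemma 4.6 gives

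$$B^\circ(x)\ge e^{-1/(12m)}F(v,x+0.035),\qquad\frac1{12m}\le\min\Big\{\frac1{24},\frac{0.066}{\sqrt a}\Big\}.$$

Put $\theta=\log(a/v)$ and $z=\zeta(v,x+0.035)$. Then $z/\sqrt a\le\theta<0.844$.

We also have $z\le1.46$. For $\sqrt v\le1.38$, this follows from $z=2\sqrt v(e^{\theta/2}-1)$. For $\sqrt v\ge1.38$, it follows from $\sqrt vz+z^2/4\le\sqrt v+1.15$.

Since $\mu(z)\le\sqrt{\pi/2}\,z$ and $\mu(1.46)<0.77$, Lemma 4.5(i) yields

$$\log\frac{B^\circ(x)}{\bar\Phi(z)}\ge\frac{zE(z)}{\sqrt a}-\frac1{12m},\qquad E(z)=\frac12-0.0925z^2-\begin{cases}0.336z,&z\le0.6,\\0.1925,&z>0.6.\end{cases}$$

Here $E>0$. There are three ranges of $z$.

- If $z\le0.17$, then $B^\circ(x)\ge e^{-1/24}\bar\Phi(0.17)>0.41$.
- If $0.17\le z\le0.27$, then $zE(z)>0.066$, and $B^\circ(x)\ge\bar\Phi(0.27)>0.3935$.
- If $0.27\le z\le1.46$, we use $z-\zeta(v,x)\le0.0355/\sqrt a$ and $\Lambda(z)\le z+0.8$. The second alternative in (3.6) then follows from $E(z)\ge0.0355+0.0944/z$. The difference of the two sides is concave on $[0.27,0.6]$ and on $(0.6,1.46]$, and it exceeds 0.01 at the endpoints. □

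*Proof of Theorem 1.2.* By (2.1), it suffices to show that

$$\limsup\ \mathbb P\{M_n^*\ge x\}/B^\circ(x)\le c_*$$

along every sequence of martingales and levels with $\tau\to0$. We pass to subsequences freely, and may assume $B^\circ(x)<1/2$. Put $\theta=\tau/h$.

Each value of $S_n$ below $x$ has probability at most $\tau$, and together these values have probability more than $1/2$. By Chebyshev's inequality, $(4\sqrt v/h+1)\tau\ge1/4$. So $h/\sqrt v\to0$, and $S_n/\sqrt v$ is asymptotically standard normal. If $x/\sqrt v$ is bounded, the assertion follows from (1.9) and $u\le c_*\bar\Phi$.

Otherwise $x/\sqrt v\to\infty$, and (3.3) at $t=0$ gives $\theta x\to\infty$. Fix $A>0$, let $Z$ be standard normal, and put

$$\kappa(A)=\sup_{z>0}\frac{u(z)}{\mathbf E\big(1+A(Z-z)/(2z)\big)_+^2},\qquad m=\lceil\theta^{-1}\tau^{-1/2}\rceil.$$

We claim that, uniformly in $N\ge m$, $V\ge0$ and $A/\theta-1<Y\le A/\theta$,

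$$W(V,Y)\le\kappa(A)H_{N,V}(Y)+o(1).\tag{3.7}$$

Suppose that $\theta^2V\to\sigma^2<\infty$. The summands of $\theta S_{N,V}$ are bounded by $\max\{\theta,\theta V/m\}\to0$, so $\theta S_{N,V}$ converges in law to $\sigma Z$. Also $W(V,Y)\to u(A/\sigma)$, where $u(\infty)=0$. Fatou's lemma gives (3.7). If instead $\theta^2V\to\infty$, then $H_{N,V}(Y)\to\infty$ by monotonicity in $V$. This proves the claim.

Let $T$ be the first time at which $x-M_k\le A/\theta$. Apply Theorem 1.3 after $T$, then (3.7), and then (3.1). This gives

$$\mathbb P\{M_n^*\ge x\}\le\kappa(A)H_{n+m,v}(x)+o(1)\,\mathbb P\{T\le n\}.$$

Integration of (3.3) gives $H_{n,v}(y)\le(e^2/2)B^\circ(x)e^{\theta(x-y)}$. By (3.2), it follows that $\mathbb P\{T\le n\}\le(e^2/2)e^AB^\circ(x)$.

A summand $\varepsilon$ of $S_n$ satisfies $\mathbf Ee^{\theta\varepsilon}\le e^{\theta^2v/n}\le e^{\theta\tau}$ for $\theta\le1$. Therefore

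$$H_{n+m,v}(x)\le H_{n+m,\,v+mv/n}(x)\le\frac{e^2}2B^\circ(x)e^{m\theta\tau}.$$

Since $m\theta\tau\to0$, the upper limit in question is at most $\kappa(A)e^2/2$.

Finally, let $A\to\infty$ and let $z=z(A)$ be arbitrary. Consider

$$\mathbf E\big(1+A(Z-z)/(2z)\big)_+^2\big/\bar\Phi(z).$$

This ratio tends to infinity if $z$ is bounded. If $z\to\infty$ and $A/z^2\to\gamma$, substitute $Z=z+t/z$. By Fatou's lemma, the lower limit of the ratio is at least

$$\int_{\mathbb R}(1+\gamma t/2)_+^2e^{-t}\,dt=\tfrac12\gamma^2e^{2/\gamma}\ge e^2/2,$$

and it is infinite when $\gamma$ is $0$ or $\infty$. As $u\le c_*\bar\Phi$, we obtain $\limsup_{A\to\infty}\kappa(A)e^2/2\le c_*$. □

*Proof of Proposition 2.2.* Fix small $\delta,t_0>0$. Put

$$U(t,y)=u(y/\sqrt t),\qquad t_k=1-k/n,\qquad y_k=x-M_k,\qquad z_k=y_k/\sqrt{t_k}.$$

Let $T$ be the first $k$ with $z_k\notin(\delta,1/\delta)$ or $t_k\le t_0$. For $k<T$, let $X_{k+1}$ be conditionally centered, with values $1/(nd)$ and $-d$, where

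$$d=\max\{n^{-1/2},\sqrt{t_k}\,(z_k^*-z_k)\}$$

and $z^*$ is as in Lemma 4.1.

The increment of $U_k=U(t_k,y_k)$ has conditional mean

$$n^{-1}\big(U[y_k-1/(nd),y_k,y_k+d]-\dot U\big)+o(1/n).$$

This is $o(1/n)$ uniformly, by the equality case of (4.2) and the continuity of $u''$. The conditional variance of the increment is at least $\gamma/(nt_k)$, for some $\gamma=\gamma(\delta)>0$. Since $0\le U\le1$, we get

$$\mathbf EU_T=u(x)+o(1),\qquad\gamma\log(1/t_0)\,\mathbb P\{t_T\le t_0\}\le1+o(1).$$

Hence

$$\mathbb P\{z_T\le\delta\}\ge u(x)-u(1/\delta)-\frac1{\gamma\log(1/t_0)}-o(1).$$

On the event $z_T\le\delta$, make all remaining steps with $d=\sqrt{t_T}/\delta$. With probability at least $e^{-\delta^2}$ they are all positive, and then $M_n\ge x$. Off this event, let the remaining steps be zero. Let $n\to\infty$, then $t_0\to0$, then $\delta\to0$, and take a diagonal sequence. □

## 4. Auxiliary results

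**Lemma 4.1.** *Problem (1.5) has a unique solution, and $2.543<c_*<2.62$. The function $u$ is of class $C^2$, with $u(0)=1$ and $u\le c_*\bar\Phi$. Moreover:*

(i) *$u''$ strictly increases on $[0,1]$ and strictly decreases on $[1,\infty)$;*

(ii) *the function $\varsigma=u''/w$ equals $z$ on $[1,\infty)$, and*

$$\varsigma(z)\le\frac1z-\frac{2(1-z^2)}{z(1+z^2)}\le z,\qquad0<z\le1;\tag{4.1}$$

(iii) *for $y\ge z>0$,*

$$u[z,z,y]\le zw(z)/2,\tag{4.2}$$

*with equality at $y=z^*$, where $z^*=z+(1-r(z))/z$ for $z<1$ and $z^*=z$ for $z\ge1$.*

*Proof.* The right side of (1.5) vanishes at $r=0$, increases in $r$, and tends to infinity as $r\uparrow z^2$. So solutions extend backward within the region $0<r<z^2$. The distance between two solutions cannot decrease as $z$ increases, which gives uniqueness.

For $r_0=z(5z-2)/3$ and $2/5<z<1$, the left side of (1.5) exceeds the right side. Indeed, this reduces to

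$$20z^4-8z^3+15z^2-39z+18>0,$$

and the minimum of this convex polynomial exceeds 0.08. Thus the backward solutions starting at $(z_0,r_0(z_0))$ stay above $r_0$. As $z_0\uparrow1$, they increase to a solution of (1.5).

Replacing $r$ by $(r_0)_+$ in $J$ gives

$$J(1)\ge\int_{2/5}^1\Big(\frac{16z-4}{5z^2-2z+3}-2z\Big)dz>0.149.$$

Hence $c_*<2.62$.

The choice of $c_*$ makes $w$ continuous. For $z<1$,

$$\varsigma=-\frac{w'}w=\frac1z-\frac{2(1-z^2)}{z(1+r)}.$$

This tends to 1 at $z=1$, and it gives (4.1). In particular $w/\varphi$ is nondecreasing, so $u\le c_*\bar\Phi$.

Put $\alpha=1/(1+r)$. Since $r'>0$,

$$z^2u'''/w=z^2(\varsigma'-\varsigma^2)\ge-1+2\alpha(1+z^2)-\big(1-2\alpha(1-z^2)\big)^2.$$

The right side is concave in $\alpha$. It is positive at $\alpha=1/(1+z^2)$ and at $\alpha=1$. This proves (i).

For $z<1$ we have $z^*>1/z$. Equation (1.5) gives

$$(z^*)'=-\frac{1-z^2}{(z^2-r)(1+r)},\qquad\frac{r'}r+\frac{w'}w=-z^*(z^*)'.$$

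It follows that

$$w(z^*)=rw(z),\qquad u(z)-u(z^*)=\frac{1-r^2}{2z}\,w(z).$$

Indeed, both identities hold at $z=1$; differentiate the first logarithmically and the second directly. Letting $z\to0$ gives $u(0)=1$. Since $w\le2ze^{-z^2}$ on $[0,1]$, we have $u(0.6)\ge e^{-0.36}$. Now (1.2) gives the lower bound on $c_*$.

The two identities say that the parabola

$$y\mapsto u(z)-w(z)(y-z)+zw(z)(y-z)^2/2$$

is tangent to $u$ at both $z$ and $z^*$. By (i) and Rolle's theorem, the difference between $u$ and a parabola has at most four zeros, counted with multiplicity. So this parabola lies above $u$. For $z\ge1$, (4.2) follows directly from (i). □

The next lemma is a version of (4.2) for three distinct points.

**Lemma 4.2.** *Let $0\le z_1<z<z_2$. Put $m=(z_1+z)/2$, $D=-u[z_1,z]$ and*

$$\chi(y)=y-\frac{(1-yz_2)_+^2}{y(1+z_2^2)}.$$

*Then $u[z_1,z,z_2]\le D\chi(m)/2$.*

*Proof.* Write $\delta=z-z_1$, $t_0=z_2-z$, $t_1=z_2-z_1$ and $t=z_2-m$. Put

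$$L(y)=\frac{w(y)}{u(y)-u(z_2)}-\frac1{z_2-y}=-\frac d{dy}\log|u[y,z_2]|.$$

The inequality $u[z_1,z,z_2]\le D\gamma/2$ means that $-u[z,z_2]\ge D(1-t_1\gamma/2)$. It is trivial if $t_1\gamma\ge2$. Otherwise it is equivalent to

$$\int_{z_1}^zL(y)\,dy\le\int_{z_1}^z\frac{\gamma\,dy}{2-(z_2-y)\gamma}.\tag{4.3}$$

We first show that, whenever the denominator is positive,

$$L(y)\le\psi(y):=\frac{\chi(y)}{2-(z_2-y)\chi(y)}.\tag{4.4}$$

For $yz_2\ge1$, this is (4.2). For $yz_2\le1$, we have

$$\psi(y)=\frac{2y}{1+y^2}-\frac1{z_2+y},$$

which is the function $L$ formed from $u_0(y)=1/(1+y^2)$ in place of $u$. So in this range (4.4) says that

$$\frac{u'(y)}{u_0'(y)}\le\frac{u(y)-u(z_2)}{u_0(y)-u_0(z_2)}.$$

By (4.1), $u'/u_0'$ increases on $(0,1]$, which settles the case $z_2\le1$. If $z_2>1$, the inequality holds at $y=1/z_2$ by (4.2), and the same monotonicity extends it to smaller $y$.

*Step 1: the lemma holds for $z_2\le3/2$.* Suppose first that $zz_2\le1$. Direct computation gives

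$$\frac{2u_0[z_1,z,z_2]}{-u_0[z_1,z]}=\chi(m)-\frac{\delta^2}{4m(1+z_2^2)}.\tag{4.5}$$

The assertion follows from (4.3) and (4.4).

Suppose now that $zz_2>1$. Then $mz_2>1/2$, so $\chi(m)\ge0$. The function $\psi$ is of class $C^1$ and is concave on $(0,z_2)$. For $y\le1/z_2$ this is clear from its formula. For $y\ge1/z_2$, its second derivative has the sign of $2z_2-6y+y^3<0$. Hence $\int_{z_1}^zL\le\delta\psi(m)$. For $\gamma=\chi(m)$, the integrand on the right of (4.3) is convex and equals $\psi(m)$ at $m$. This proves (4.3).

*Step 2: $u[z_1,z,z_2]\le Dm/2$ for all $z_2>z$.* Suppose first that $z_2\le3m$, that is, $t\le2m$. We may assume $t_1m<2$. For $y=m+\xi\in[z_1,z]$ we have $(z_2-y)y\le t_1m<2$. By (4.2), the left side of (4.3) with $\gamma=m$ exceeds the right side by at most

$$\int_{-\delta/2}^{\delta/2}\frac{2\xi\,d\xi}{(\alpha+\xi^2-\xi(t-m))(\alpha+\xi m)},\qquad\alpha=2-tm.$$

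The odd part of the denominator is $\xi\{\alpha(2m-t)+m\xi^2\}$, which is nonnegative for $\xi>0$. So the integral is nonpositive.

Now suppose that the assertion of Step 2 fails. Choose $z_2$ to maximize $\kappa=u[z_1,z,z_2]$. The maximum exists, because this divided difference tends to 0 at infinity. Then $\kappa>Dm/2$ and $z_2>3m$.

The parabola $Q$ interpolating $u$ at $z_1,z,z_2$ is tangent at $z_2$ and lies above $u$ on $[z,\infty)$. Counting zeros as in Lemma 4.1, we find that $Q\le u$ on $[z_1,z]$ and that $z_2>1$. With $w_2=w(z_2)$, we have $2\kappa\ge u''(z_2)=z_2w_2$ and $D=w_2+2\kappa t$. Thus

$$\nu:=\frac{mw_2}{2\kappa}<\frac13,\qquad mt+\nu<1,\qquad\epsilon:=\frac\delta{2t}<\frac12.\tag{4.6}$$

Let $G(y)=u(y)-u(z_2)+w_2(y-z_2)$. Then $G(y)\ge\kappa(z_2-y)^2$ on $[z_1,z]$, with equality at both ends. Since $u$ is first concave and then convex, $G\ge0$ on $[z_1,\infty)$. By (4.2), for $y\in(z_1,z)$,

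$$G(y)+G'(y)\xi+yw(y)\xi^2/2\ge0\qquad(\xi\ge0).$$

So wherever $G'<0$, we have $G'^2\le2y(w_2-G')G$. Consequently, on $(z_1,z)$,

$$-\frac{G'}G\le y+\sqrt y\,\Big(y+\frac{2w_2}{\kappa(z_2-y)^2}\Big)^{1/2}.$$

Integrate and apply the Cauchy–Schwarz inequality. With

$$\ell=\frac1{2\epsilon}\log\frac{1+\epsilon}{1-\epsilon}\ge1+\frac{\epsilon^2}3,$$

we obtain $2\ell-mt\le\{m^2t^2+4\nu/(1-\epsilon^2)\}^{1/2}$. That is, $\ell^2-\ell mt\le\nu/(1-\epsilon^2)$. By (4.6),

$$\frac{\epsilon^2}3\le\ell^2-\ell<\nu\Big(\frac1{1-\epsilon^2}-\ell\Big)\le\frac{\epsilon^2}3,$$

a contradiction.

*Step 3: the remaining range $3/2<z_2<1/m$.* Here $m<2/3$ and $z<4/3$. By (4.5), the lemma says that

$$\Delta(y):=u(y)-u(z)+\frac D{2m}R(y)\le0\quad\text{at }y=z_2,$$

where

$$R(y)=\frac{(y^2-z^2)(1+z_1^2)-(\delta^2/4)(y-z)(y-z_1)}{1+y^2}.$$

Steps 1 and 2 give $\Delta\le0$ at $y=3/2$ and at $y=1/m$. Between these points $u''+yu'=0$. With $Y=(y^2-1)^2\ge25/16$, we compute

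$$\begin{aligned}\tfrac12(1+y^2)^3(R''+yR')&=\Big\{(1+z^2)(1+z_1^2)-\frac{\delta^2}4(1-zz_1)\Big\}Y-\frac{\delta^2}4\,my\,(Y+4)\\&\ge(1+\delta^2/2)Y-\delta^2>0,\end{aligned}$$

using $\delta\le z<4/3$ and $my\le1$. So $\Delta''+y\Delta'>0$, and $\Delta$ has no interior maximum. □

We shall use the following local form of Lemma 4.4 of Bentkus (2004). If $f''$ is nonincreasing on $[x-1,\infty)$, then

$$\mathbf Ef(x-X)\le\frac s{1+s}f(x-1)+\frac1{1+s}f(x+s).\tag{4.7}$$

Indeed, on this half-line $f$ lies below the parabola that interpolates it at $x-1,x+s,x+s$.

**Lemma 4.3.** *For $s\le v$ and $x\in\mathbb R$, we have $\mathbf EW(v-s,x-X)\le W(v,x)$.*

*Proof.* We may assume $x>0$ and $s>0$. Put $v'=v-s$.

*Two-valued $X$.* Let $X$ take the values $\beta\in(0,1]$ and $-d$, so that $s=\beta d$. If $\beta>x$, replacing $\beta$ by $x$ does not decrease the left side and lowers $s$. As $W$ is nondecreasing in $v$, we may assume $\beta\le x$.

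Put $z_1=\zeta(v',x-\beta)$, $z=\zeta(v,x)$ and $z_2=\zeta(v',x+d)>z$. If $z\le z_1$, there is nothing to prove. Otherwise, in the notation of Lemma 4.2 and its proof, we must show that

$$-u[z,z_2]\ge\Pi D,\qquad\Pi:=\frac{d\delta}{\beta t_0}.$$

It suffices to write $\Pi=1-t_1\gamma/2$ with $\gamma\ge\chi(m)$.

Let $\rho=\sqrt v+\sqrt{v'}$, $p=(z+z_2)/2$ and $C=(\rho+p)/(\rho+\beta p)$. Rationalizing the differences of square roots gives

$$\delta=\frac{2\beta(\rho-dm)}{\rho(\rho+m)},\qquad t_0=\frac{2d}{\rho C}.$$

Thus $\Pi(\rho+m)=C(\rho-dm)$. Substitute $d=\rho C(t_1-\delta)/2$ and $\rho C\delta=2\beta\Pi$ to obtain

$$\Pi(\rho+m-\beta Cm)=\rho C(1-Cmt_1/2).$$

Set

$$\omega=\frac{1-\beta}{\rho+\beta p+(1-\beta)m},\qquad\ell=\omega m\in[0,1).$$

Then $\rho+m-\beta Cm=\rho/(1-\ell)$, and $(1-\ell)C=1+\omega t_1/2=1-\ell+\omega p$. Hence

$$\gamma=\frac{m(1-\ell+\omega p)^2}{1-\ell}-\omega.$$

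With $A=1-mz_2$, and since $2p-m\ge z_2$, we get

$$m(\gamma-m)=\ell\{m(2p-m)-1\}+\frac{\ell^2p^2}{1-\ell}\ge-\ell A+\frac{\ell^2p^2}{1-\ell}.$$

If $A\le0$ or $\ell=0$, then $\gamma\ge m\ge\chi(m)$. Otherwise put $A_1=A/\sqrt{1+z_2^2}$. Then

$$\frac{\ell p^2}{1-\ell}+\frac{A_1^2}\ell\ge2pA_1+A_1^2=A\,\frac{(z+z_2)\sqrt{1+z_2^2}+1-mz_2}{1+z_2^2}\ge A.$$

So $m(\gamma-m)\ge-A_1^2$, which is again $\gamma\ge\chi(m)$.

*General $X$, with $x\ge\sqrt{v'}+5/4$.* Here $\zeta(v',x-1)\ge1$. The second derivative of $W(v',\cdot)$ equals

$$\frac{u''(z)}{(\sqrt{v'}+z/2)^2}+\frac{w(z)}{2(\sqrt{v'}+z/2)^3},\qquad z=\zeta(v',\cdot),$$

and it decreases for $z\ge1$. So (4.7) reduces the claim to the two-valued case.

*General $X$, with $x<\sqrt{v'}+5/4$.* The law of $X$ is a mixture of centered laws on at most two points of $(-\infty,1]$. Their variances $s'$ have mean $s$. Each component contributes at most $W(v'+s',x)$. By Jensen's inequality, it suffices to show that $W(\cdot,x)$ is concave on $[v',\infty)$.

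At a point $v>v'$, put $a=v+x$ and $z=\zeta(v,x)$. Then $\dot W=zw(z)/(2\sqrt{va})$, and

$$2\sqrt{va}\;\frac{\ddot W}{\dot W}=z\varsigma(z)-3-\frac{z^2}{4\sqrt{va}}\le z^2-3-\frac{z^2}{4\sqrt{va}}.$$

Suppose that $z^2=3+\xi$ with $\xi>0$. The inequality $\sqrt v(z-1)+z^2/4<5/4$ gives $\xi<2$ and $\sqrt v<(2-\xi)/2.9$. Hence $4\sqrt{va}=\sqrt v(4\sqrt v+2z)\le2.5(2-\xi)$. Since $2.5\xi(2-\xi)<3$, we get $\ddot W\le0$. □

In the next two lemmas we write $a=v+y$ and $\theta=\log(a/v)$.

**Lemma 4.4.** (i) *If $v\ge0.15$ and $y\ge\sqrt v+0.2$, then $a\ge\theta^{-2}+0.3$.*

(ii) *If $v-s\ge0.15$ and $y\ge\sqrt v+1.2$, then $\mathbf EF(v-s,y-X)\le F(v,y)$.*

*Proof.* (i) We have

$$\theta^{-2}\le\frac1{4\sinh^2(\theta/2)}+\frac1{12}=\frac{av}{y^2}+\frac1{12}.$$

It remains to see that $a(1-v/y^2)\ge0.4$. The left side increases in $y$. At $y=\rho+0.2$, where $\rho=\sqrt v$, the inequality becomes $50\rho^3+5\rho^2-5\rho-1\ge0$. This holds for $\rho\ge0.38$.

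(ii) We first show that, under the hypotheses of (i) and with $v$ fixed,

$$F'''(y)\le0,\qquad\dot F(y)\ge F[y,y,y+1],\tag{4.8}$$

and that, if also $a\ge1$,

$$\dot F(y)\ge F[y-1,y,y].\tag{4.9}$$

Under the integral signs below, write $g=g(v,t)$ and $\vartheta=\log(t/v)$. Then

$$g'=-\vartheta g,\qquad g''=\Big(\vartheta^2-\frac1t\Big)g,\qquad\dot F(y)=\int_a^\infty\Big(e^\vartheta-1-\vartheta-\frac1{2v}\Big)g\,dt.$$

The first part of (4.8) follows from (i). By Jensen's inequality,

$$\frac{g(v,t-1)}g\le\frac{t-1/2}v,\qquad\frac{g(v,t+1)}g\le\int_t^{t+1}\frac{v\,d\xi}\xi\le e^{-\vartheta}\Big(1-\frac1{2t}+\frac1{3t^2}\Big).$$

The first of these bounds gives (4.9). The second gives

$$\dot F(y)-F[y,y,y+1]\ge\int_a^\infty\Big\{2(\sinh\vartheta-\vartheta)-\frac{\sinh\vartheta}t-\frac{e^{-\vartheta}}{3t^2}\Big\}g\,dt.$$

Put

$$P(\vartheta)=\frac{2(\sinh\vartheta-\vartheta)}\vartheta,\qquad P_1(\vartheta)=\int_0^1\xi^2\cosh(\xi\vartheta)\,d\xi.$$

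Then $P'+\vartheta P_1=\sinh\vartheta$ and $P_1-P_1'\ge e^{-\vartheta}/3$. So the last integrand is at least $-\frac d{dt}\{(P-P_1/t)g\}$. It remains to check that $aP(\theta)\ge P_1(\theta)$.

For $\theta\le2$, power series give

$$(\theta^{-2}+0.3)P-P_1\ge\frac{\theta^2}{60}-0.4\sum_{i\ge2}\frac{\theta^{2i}}{(2i+1)!}\ge0.$$

For $\theta\ge2$, we have $a>1$ and $P_1\le1/3+P/2\le P$. This proves (4.8).

Now let $v,y$ be as in (ii). For $0\le\sigma\le s$, put

$$\Theta(\sigma)=\frac\sigma{1+\sigma}F(v-\sigma,y-1)+\frac1{1+\sigma}F(v-\sigma,y+\sigma).$$

By (4.7), $\mathbf EF(v-s,y-X)\le\Theta(s)$. With $F=F(v-\sigma,\cdot)$, differentiation gives

$$\begin{aligned}(1+\sigma)\Theta'(\sigma)={}&\sigma\{F[y-1,y-1+\sigma,y+\sigma]-\dot F(y-1)\}\\&+\{F[y+\sigma-1,y+\sigma,y+\sigma]-\dot F(y+\sigma)\}.\end{aligned}$$

Since $F'''\le0$ on $[y-1,\infty)$, the first divided difference is at most $F[y-1,y-1,y]$. Both braces are therefore nonpositive, by (4.8) and (4.9). Hence $\Theta(s)\le\Theta(0)=F(v,y)$. □

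**Lemma 4.5.** *Let $y>0$ and $z=\zeta(v,y)$, and put $q(\theta)=\frac1{12}+\frac\theta{96}+\frac{\theta^2}{2304}$.*

(i) *We have*

$$\frac1\theta\log\frac{F(v,y)}{\bar\Phi(z)}\ge\frac12-z^2q(\theta)-\min\Big\{\mu(z)\Big(\frac14+\frac\theta{48}\Big),\ \frac14\max\Big(\mu(z),\frac23\Big)\Big\}.$$

(ii) *If $v\ge0.15$ and $\sqrt v+0.2\le y\le\sqrt v+1.2$, then*

$$F(v,y)\ge\bar\Phi(\zeta(v-0.15,\ y-0.14)).$$

*Proof.* (i) Put $R=(\theta/2)/(1-e^{-\theta/2})$. Then $1\le R\le1+\theta/4+\theta^2/48$ and $\theta\sqrt a=zR$. Also

$$I:=a\theta-a+v=z^2\Big(\frac14+\frac{R(R-1)}\theta\Big)\le\frac{z^2}2+z^2\theta q(\theta).$$

Since $g(v,a+t)\ge g(v,a)e^{-\theta t-t^2/(2a)}$ for $t\ge0$,

$$F(v,y)\ge\frac{e^{\theta/2-I}}{\sqrt{2\pi}\,\Lambda(zR)}.$$

Next, $\Lambda'<1$ gives $\Lambda(zR)\le\Lambda(z)\{1+\mu(z)(R-1)\}$. To finish, use $\log(1+\xi)\le\xi$ for the first term of the minimum. For the second term, use $1+\mu(R-1)\le e^{\mu\theta/4}$, valid for $\mu\ge2/3$.

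(ii) The hypotheses give $\theta\le2.45$ and $0.94\le z\le1.87$. Hence $\mu=\mu(z)\in[0.63,0.83]$.

Let $z_0=2\sqrt{a-0.29}-2\sqrt{v-0.15}$. For $0\le\xi<c$ we have

$$\frac\xi{\sqrt c}\Big(1+\frac\xi{4c}\Big)\le2\sqrt c-2\sqrt{c-\xi}\le\frac\xi{\sqrt c}\Big(1+\frac\xi{4(c-\xi)}\Big),$$

and the left inequality holds for $\xi=c$ as well. Therefore

$$z_0-z\ge\frac{0.15}{\sqrt v}-\frac{0.29+\epsilon}{\sqrt a},\qquad\epsilon=\frac{0.29^2}{4(a-0.29)}-\frac{0.15^2e^{3\theta/2}}{4a}.$$

By Lemma 4.4(i) and the inequality $e^{3\theta/2}\ge(1+1.5\theta)(1+0.3\theta^2)$,

$$\epsilon\le\theta^2(0.0154-0.0084\theta)_+<0.01.$$

Consequently

$$z(z_0-z)\ge0.3\,(e^{\theta/2}-3+2e^{-\theta/2})\ge0.15\,\theta\,(0.71\theta-1).$$

The last step holds for $\theta\le2.45$ because

$$2(e^{\theta/2}-3+2e^{-\theta/2})\ge-\theta+\tfrac34\theta^2-\tfrac1{24}\theta^3+0.014\,\theta^4.$$

By log-concavity, $\log\bar\Phi(z_0)\le\log\bar\Phi(z)-z(z_0-z)/\mu$. In view of (i), it suffices to prove that

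$$z^2q(\theta)\le\frac12-\frac14\max\Big(\mu,\frac23\Big)-\frac{0.15(1-0.71\theta)}\mu.$$

As a function of $\mu$, the right side is either concave or decreasing. So we may take $\mu=0.63$ or $\mu=0.83$, and it is enough to show that

$$z^2q(\theta)\le\min\{0.095+0.169\theta,\ 0.111+0.128\theta\}.\tag{4.10}$$

Put $\beta=e^{\theta/2}-1=z/(2\sqrt v)$. The condition $y\le\sqrt v+1.2$ reads $(2+\beta)z^2\le2z+4.8\beta$. Using first $2z\le z^2+1$ and then $2z\le z^2/1.6+1.6$, we obtain

$$z^2\le1+\frac{3.8\beta}{1+\beta}\le1+1.9\theta,$$

$$z^2\le\frac{1.6+4.8\beta}{1.375+\beta}\le1.44+\frac{3.8\beta}{2+\beta}\le1.44+0.95\theta.$$

Insert the first bound in (4.10) for $\theta\le0.5$, and the second for $0.5\le\theta\le2.45$. The left side becomes convex on each interval, and the right side is concave. At $\theta=0$, $0.5$ and $2.45$, the left side is below $0.084$, $0.173$ and $0.420$. At the same points, the right side is at least $0.095$, $0.175$ and $0.424$. □

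**Lemma 4.6.** *Let $B$ and $\tau$ refer to the Poisson case, with $x\ge0$. Let $\delta,\epsilon\ge0$, put $a=v+x+\delta+\epsilon$, and assume $m=\lfloor a+1/2\rfloor\ge1$. Then*

$$F(v+\delta,x+\epsilon)\le B^\circ(x)\exp\Big\{\frac1{12m}+\frac{\tau^2}{24}+\delta(e^\tau-1-\tau)-\epsilon\tau\Big\}.$$

*Proof.* Let $\tilde\eta$ be Poisson with mean $\tilde v=v+\delta$. Let $p^\circ$ be the log-linear interpolation of its mass function $p$. For an integer $i\ge1$ and $|t-i|\le1/2$, Stirling's formula and the concavity of $\log g$ give

$$p^\circ(t-\tfrac12)=p(i)\,(i/\tilde v)^{1/2-(t-i)}\ge e^{-1/(12i)}g(\tilde v,i)\,(i/\tilde v)^{-(t-i)}\ge e^{-1/(12i)}g(\tilde v,t).$$

By Hölder's inequality, $\sum_{i\ge0}p^\circ(t+i)\le\mathbb P^\circ\{\tilde\eta\ge t\}$ for $t\ge0$. Hence

$$F(\tilde v,x+\epsilon)\le e^{1/(12m)}\int_{a-1/2}^{a+1/2}\mathbb P^\circ\{\tilde\eta\ge t\}\,dt.$$

Write $\tilde\eta$ as $\eta$ plus an independent Poisson variable with mean $\delta$. Then (3.3) gives

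$$\mathbb P^\circ\{\tilde\eta\ge t\}\le B^\circ(x)\exp\{-\tau(t-v-x)+\delta(e^\tau-1)\}.$$

Integrate, and use $\sinh(\tau/2)/(\tau/2)\le e^{\tau^2/24}$. □
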